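\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sF}{\mathcal F}
\newcommand{\sI}{\mathcal I}
\newcommand{\s}{\sigma}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Canonical lifts, cubics and thetanulls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\noindent 2020 MSC: 14H40 (primary), 14G17, 14K25 (secondary)

\begin{abstract}
Let $C$ be an ordinary curve of genus $g\ge2$ over an algebraically closed
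field of characteristic $2$. Its theta characteristics form a vector space
$\F_2^g$, whose origin is the only one that has no sections. We determine
exactly when the Serre--Tate canonical lift $A$ of the Jacobian of $C$ is
again a Jacobian modulo $4$.
\begin{enumerate}
\item\label{one} (Theorem \ref{main}.)
$A$ is a Jacobian modulo $4$ if and only if the parity of $h^0$, as a
function on the theta characteristics of $C$, is a polynomial of degree at
most $3$.

\item\label{two} (Corollaries \ref{few} and \ref{small}.)
If $g\ge4$ and $C$ has fewer than $2^{g-3}-1$ vanishing thetanulls, then $A$
is not a Jacobian, either modulo $4$ or in characteristic zero. In
particular, the theorem of Dwork and Ogus holds in characteristic $2$. When
$g=4$, $A$ is a Jacobian modulo $4$ precisely when $C$ has a vanishing
thetanull.

\item\label{three} (Corollary \ref{zeta}.)
For a curve over a finite field, an explicit condition on the Weil polynomial
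modulo $2$ prevents $A$ from being a Jacobian.
\end{enumerate}
\end{abstract}
\medskip

Katz \cite[p.~138]{Ka} asked whether the canonical lift of an ordinary
Jacobian in characteristic $p$ is a Jacobian. Oort and Sekiguchi \cite{OSe}
showed that it need not be. Dwork and Ogus \cite{DO} called a curve
\emph{pre-$W_2$-canonical} if the lift is a Jacobian modulo $p^2$. They
constructed a crystalline obstruction to this property and showed that, for
odd $p$ and $g\ge4$, it is non-zero on the generic curve. Moonen \cite{Mo}
used this obstruction to classify the special families of cyclic covers of
$\PP^1$. The problem solved by (\ref{one}) is that of describing the
pre-$W_2$-canonical curves geometrically, in every genus, when $p=2$. The
proof does not use the crystalline obstruction.

The canonical lift of an abelian variety over a finite field has complex
multiplication. So Chen's recent work on the Coleman--Oort conjecture
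\cite{C} implies that in each genus $g\ge1000$ only finitely many such lifts
are Jacobians. That result does not decide the question for a given curve,
whereas (\ref{two}) and (\ref{three}) apply to individual curves of any genus
$g\ge4$. We do not determine which of the curves that satisfy the condition
in (\ref{one}) have a Jacobian canonical lift in characteristic zero.

The necessity of that condition comes from the Schottky--Jung relations, in
the form given by Mumford \cite{MPr}. Its sufficiency comes from the addition
formula for the lift of Frobenius, which also underlies Mestre's AGM
algorithm, together with a version in characteristic $2$ of Green's theorem
on quadrics of rank four \cite{G}.

\section{Lifts with rational $2$-torsion}\label{sec1}

\emph{Throughout, $k$ is algebraically closed of characteristic $2$ and $C$
is a smooth projective ordinary curve of genus $g\ge2$ over $k$.}

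Put $W=W(k)$, $W_2=W/4W$ and $K=W[1/2]$, and let $v$ be the valuation of $K$
with $v(2)=1$. Put $J=\Pic^0_C$ and $E=J[2](k)\cong\F_2^g$.

On an ordinary principally polarized abelian variety in characteristic $2$,
exactly one theta characteristic lies off the theta divisor
\cite[Theorem~1.2]{FS}; for Jacobians see also \cite{LP}. So $C$ has a unique
theta characteristic $B$ with $h^0(B)=0$. Set
$$\Theta=\{x\in J\mid h^0(B\otimes x)>0\},\qquad
h(\s)=h^0(B\otimes\s)\quad(\s\in E).$$
By the Riemann--Kempf theorem \cite{K1}, $h(\s)=\mult_\s\Theta$. We call $\s$
a \emph{vanishing thetanull} if $h(\s)\ge2$. A function $E\to\F_2$ is
\emph{cubic} if it is a polynomial of degree at most $3$ in linear
coordinates on $E$.

Lifts of $J$ are principally polarized unless we say otherwise. The curve $C$
is pre-$W_2$-canonical if it has a lift over $W_2$ whose Jacobian is the
canonical lift of $J$. By Torelli's theorem it comes to the same to ask that
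the canonical lift over $W_2$ be the Jacobian of some smooth curve.

\begin{theorem}\label{main}
The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $C$ is pre-$W_2$-canonical.
\item[(ii)] The function $\s\mapsto h(\s)\bmod2$ is cubic.
\item[(iii)] There is a cubic function $c$ on $E$ such that $c(0)=0$ and
$c(\s)=1$ whenever $h(\s)=1$.
\end{enumerate}
They hold for every ordinary hyperelliptic curve.
\end{theorem}

Clearly (ii) implies (iii). We prove that (i) implies (ii) in Section
\ref{sec2}, and that (iii) implies (i) in Sections \ref{sec3} and \ref{sec4}.

Say that a lift $A$ of $J$ over $W$ is \emph{split} if all the $2$-torsion
points of $A_K$ are $K$-rational.

\begin{lemma}\label{split}
$A$ is split if and only if $A\otimes W_2$ is the canonical lift.
\end{lemma}
\begin{proof}
Let $q_{ij}\in1+2W$ be the Serre--Tate parameters of $A$ \cite{Ka}. The lift
$A\otimes W_2$ is canonical exactly when all $q_{ij}\equiv1\pmod4$. The fibre
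of $A[2]$ over the $i$th basis vector of $E$ is the $\mu_2^g$-torsor of
square roots of $q_{i1},\dots,q_{ig}$. Finally, the squares in $1+2W$ are the
elements of $1+4W$, because $(1+2x)^2=1+4(x+x^2)$ and $k$ is algebraically
closed.
\end{proof}

\begin{lemma}\label{hyp}
If $C$ is hyperelliptic, then it is pre-$W_2$-canonical.
\end{lemma}
\begin{proof}
Since $C$ is ordinary, it has an equation
$y^2+y=\sum_{i=0}^g c_i/(x-a_i)$ with the $a_i$ distinct and the $c_i$
non-zero. This is a smooth curve of bidegree $(g+1,2)$ in
$\PP^1\times\PP^1$. Lift the $a_i$ and $c_i$ to $W$. The generic fibre of the
resulting curve is branched over the $a_i$ and over the roots of
$$\prod_i(x-a_i)+4\sum_ic_i\prod_{j\ne i}(x-a_j).$$
These roots lie in $W$, by Hensel's lemma. So all the Weierstrass points are
rational and the Jacobian is split.
\end{proof}

Now let $A$ be any split lift. Put $H=A[2](W)\cong\F_2^{2g}$, with Weil
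pairing $e$ written additively, and let $M\cong\F_2^g$ be the kernel of the
surjection $H\to E$. Choose multiplicative coordinates $1+t_1,\dots,1+t_g$ on
the formal group $\widehat A\cong\widehat{\mathbb G}_m^g$. Then $M$ consists
of the points
$$m_\delta:\quad t=-2\delta,\qquad\delta\in\{0,1\}^g.$$

A symmetric theta divisor $\Phi$ on $A_{\overline K}$ is determined by the
function $Q(a)=\mult_a\Phi+\mult_0\Phi\bmod2$ on $H$, which is a quadratic
form with polar form $e$ \cite[\S2]{MEq}. So every such divisor is defined
over $K$. Its closure in $A$ reduces to a translate of $\Theta$ by a point of
$E$. After translating by a point of $H$ we get a symmetric relative divisor
$\Phi\subset A$ that lifts $\Theta$.

Since $0\notin\Theta$, the divisor $\Phi$ misses $M$. So $Q$ vanishes on $M$
and $M$ is Lagrangian, as in the proof of \cite[Theorem~1.2]{FS}. If
$a\in H-M$, then $Q$ is not constant on $a+M$, and therefore
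\begin{equation}\label{odd}
\text{$\Phi$ contains a point of $a+M$.}
\end{equation}
Extend a basis $(m_i)$ of $M$ to a symplectic basis $(m_i,a_i)$ of $H$. The
vectors $a_i+Q(a_i)m_i$ span a complement to $M$ on which $Q$ vanishes. We
write $\s\mapsto\ts$ for the corresponding linear section $E\to H$.

For $y\in A(W)$ put $\nu(y)=v(\theta(y))$, where $\theta$ is a local equation
of $\Phi$. If $x$ is a singular point of $\Theta$, then $\theta(y)\bmod4$ is
the same for all $y$ lifting $x$. We say that $x$ \emph{survives} on $A$ if
this value is zero. The definition makes sense for any lift of the pair
$(J,\Theta)$ over $W_2$. It does not depend on the lift of $\Theta$, because
two lifts differ by translation by a point that reduces to $0$.

\section{Prym varieties and the parity of $h^0$}\label{sec2}

In this section we assume (i) and deduce (ii).

Choose a lift $\sC$ of $C$ over $W$ whose Jacobian $A$ is canonical modulo
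$4$, and so is split. Such lifts fill a coset of $4W^{3g-3}$ in the versal
deformation space of $C$, and no non-zero power series vanishes on a whole
coset. By the Gieseker--Petri theorem we can therefore assume that no theta
characteristic of $\sC_{\overline K}$ has $h^0\ge2$.

The divisor $\Phi$ is the translate of the theta divisor of
$\Pic^{g-1}_{\sC}$ by a theta characteristic $\kappa$ that lifts $B$, and
$Q(a)=h^0(\sC_K,\kappa\otimes a)\bmod 2$. Call $a\in H$ \emph{even} if
$Q(a)=0$. By our assumption, $a$ is even if and only if $\nu(a)$ is finite.

\begin{lemma}\label{value}
For every $\s\in E$ there is an even point $a\in\ts+M$ with $\nu(a)=h(\s)$.
\end{lemma}
\begin{proof}
We can assume that $r=h(\s)>0$. Let $s_1,\dots,s_r$ be a basis of
$H^0(B\otimes\s)$, and regard $\ell_{ij}=s_is_j\in H^0(K_C)$ as a linear form
on the tangent space of $J$. Take the coordinates $t$ centred at $\ts$. Then
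$\Phi$ is defined by $\det S$, where $S$ is an $r\times r$ matrix over
$W[[t]]$ whose reduction modulo $2$ has no constant term and has linear part
$(\ell_{ij})$ \cite{K1}. Hence
$$2^{-r}\det S(-2\delta)\equiv\det\big(S_0+(\ell_{ij}(\delta))\big)\pmod2$$
for a constant matrix $S_0$ over $k$. We must show that the right side is
non-zero for some $\delta\in\{0,1\}^g$.

Filter the ring $k[\delta]/(\delta_i^2-\delta_i)$ of functions on $\{0,1\}^g$
by degree. The associated graded ring is
$k[\delta]/(\delta_i^2)=\bigwedge H^0(K_C)$, and the class of our function in
degree $r$ is $\det(\ell_{ij})$. The matrix $(\ell_{ij})$ is symmetric, so in
its determinant the terms belonging to a permutation and to its inverse cancel
unless the two permutations are equal. The term belonging to a non-trivial
involution is divisible by the square of a linear form, and so vanishes in
the graded ring. What remains is $\ell_{11}\wedge\dots\wedge\ell_{rr}$. This
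is non-zero, since the identity $\sum c_i^2s_i^2=(\sum c_is_i)^2$ shows that
the $\ell_{ii}$ are linearly independent.
\end{proof}

Let $\eta\in H$ be even and non-zero, and let $\pi:\widetilde C\to\sC_K$ be
an \'etale double cover with $\pi_*\sO=\sO\oplus\eta$. Put
$Y=\Pic^{2g-2}_{\widetilde C}$, with theta divisor $\widetilde\Theta$.
According to \cite[\S6]{MPr}, the classes in $Y$ with canonical norm and even
$h^0$ form a translate $P$ of the Prym variety, and
$$\widetilde\Theta|_P=2\Xi$$
for a divisor $\Xi$ on $P$. Both $P$ and $\Xi$ are stable under Galois, so
are defined over $K$. Take $\pi^*\kappa$ as the origin of $Y$ and of $P$, and
define a homomorphism $f:A_K\to Y$ by $f(y)=\pi^*(\kappa\otimes y)$. The
projection formula gives
$$f^*\widetilde\Theta=\Phi_K+t_\eta^*\Phi_K,$$
and shows that $f(a)\in P-\Xi$ if $a$ and $a+\eta$ are both even.

\begin{lemma}\label{coset}
If $a\in\ts+M$ is even, then $\nu(a)\equiv h(\s)\pmod2$.
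\end{lemma}
\begin{proof}
By Lemma \ref{value} it is enough to show that $\nu(a)+\nu(a+\eta)$ is even
when $0\ne\eta\in M$ and both $a$ and $a+\eta$ are even.

The point $\eta$ generates a subgroup $\mu_2\subset A$. The dual of
$A\to A/\mu_2$ is an \'etale double cover of $A^\vee\cong A$. Its pullback to
$\sC$ is an \'etale double cover, whose generic fibre we take as
$\widetilde C$. So $Y$ has good reduction, and then so does $P$. Let
$\mathcal Y$ and $\mathcal P$ be the corresponding abelian schemes. The maps
$A_K\to Y$ and $P\to Y$ extend over $W$.

These schemes are regular and have integral special fibres. So the closure of
$\widetilde\Theta$ in $\mathcal Y$ pulls back to
$\Phi+t_\eta^*\Phi+nA_k$ on $A$ and to $2\overline\Xi+n'\mathcal P_k$ on
$\mathcal P$, for some integers $n$ and $n'$. Computing its intersection with
the section $f(a)$ in both ways gives
$$\nu(a)+\nu(a+\eta)\equiv n'-n\pmod2.$$
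This also holds for $a=0$, when the left side is zero.
\end{proof}

\begin{lemma}\label{four}
If $U\subset H$ is a $4$-dimensional subspace of even points, then
$\sum_{a\in U}\nu(a)$ is even.
\end{lemma}
\begin{proof}
Let $D$ be an effective divisor on an abelian variety $Z$ over $K$. For
$I\subset\{1,2,3\}$ define $p_I:Z^4\to Z$ by
$p_I(y;a_1,a_2,a_3)=y+\sum_{i\in I}a_i$. By the theorem of the cube,
$\sum(-1)^{|I|}p_I^*D$ is the divisor of a rational function $\gamma_D$. Its
restriction to $Z\times\{0\}$ is a non-zero constant, which we normalize to
be $1$. Then $\gamma_{D+D'}=\gamma_D\gamma_{D'}$. Also, the formation of
$\gamma_D$ commutes with translations, and with pullback by any homomorphism
whose image is not contained in $D$.

On the scheme $A^4$ the divisor of $\gamma_\Phi$ is
$\sum(-1)^{|I|}p_I^*\Phi$ plus a multiple of the special fibre. This multiple
is zero, because $\gamma_\Phi=1$ on the zero section, which misses every
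$p_I^*\Phi$.

Take a basis $\eta,a_1,a_2,a_3$ of $U$ and put $\mathbf a=(a_1,a_2,a_3)$.
Since $f(U)\subset P(K)-\Xi$, we have an equality in $K^*$
$$\gamma_\Phi(0;\mathbf a)\,\gamma_\Phi(\eta;\mathbf a)
=\gamma_{\widetilde\Theta}(0;f(\mathbf a))
=\gamma_\Xi(0;f(\mathbf a))^2.$$
The valuation of the left side is $\sum_{a\in U}\pm\nu(a)$.
\end{proof}

\begin{proof}[Proof that (i) implies (ii)]
The points $\ts$ are all even. So Lemmas \ref{coset} and \ref{four} show that
the sum of $h$ over any $4$-dimensional subspace of $E$ is even. The same
holds for subspaces of higher dimension, by induction: modulo $2$, the sum
over a vector space is the total of the sums over the three hyperplanes that
contain a given subspace of codimension $2$.

Write $h\bmod2$ as a sum of square-free monomials
$\s_I=\prod_{i\in I}\s_i$. The coefficient of $\s_I$ is the sum of $h$ over
the coordinate subspace $\F_2^I$. So it vanishes when $|I|\ge4$.
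\end{proof}

\begin{remark}
Lemma \ref{four} has a topological counterpart, not used here, in Johnson's
theorem \cite{J} that the Birman--Craggs homomorphisms of the Torelli group
depend cubically on the spin structure.
\end{remark}

\section{Frobenius and the singular points of $\Theta$}\label{sec3}

\emph{In this section $A$ is the canonical lift of $J$ over $W$.}

Let $A'$ be the base change of $A$ by the Frobenius automorphism of $W$. It
is the canonical lift of $J^{(2)}$. The relative Frobenius of $J$ lifts to an
isogeny $F:A\to A'$ whose kernel is the connected part of $A[2]$, and $F$
pulls the principal polarization of $A'$ back to twice that of $A$.

Apply the constructions of Section \ref{sec1} to $A'$, and mark the results
with a prime. The subgroup $F(H)\subset H'$ is a Lagrangian complement to
$M'$, so $Q'$ is linear on it. After translating $\Phi'$ by a point of $M'$
we can assume that $Q'$ vanishes on $F(H)$. Then $F^*\Phi'-2\Phi$ is
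symmetric and algebraically trivial, and on $A_K$ it has even multiplicity at
every point of $H$. So it is linearly trivial \cite[\S2]{MEq}.

For $\s\in E$ choose $\vt_\s\in H^0(A,\sO(2\Phi))$ with divisor
$t_{\ts}^*F^*\Phi'$. Its reduction has divisor $2t_\s^*\Theta$, and so
vanishes at every point of $E$ except $\s$. Therefore the $\vt_\s$ form a
$W$-basis; modulo $2$ this is the basis found by Laszlo and Pauly \cite{LP}.

Translation by $M$ multiplies $\vt_\s/\vt_0$ by a character. This character
is given by the perfect pairing between the kernels of $F_K$ and of its dual,
which are $M$ and $F(H)\cong E$ \cite[\S15]{MAV}. So there are linear
coordinates $\s_1,\dots,\s_g$ on $E$, which we regard as taking values in
$\{0,1\}$, such that
\begin{equation}\label{char}
(\vt_\s/\vt_0)(m_\delta)=(-1)^{\s\cdot\delta}b_\s,
\qquad\text{where } b_\s=(\vt_\s/\vt_0)(0).
\end{equation}

\begin{lemma}\label{add}
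Let $\theta$ be a section of $\sO(\Phi)$ with divisor $\Phi$.
\begin{enumerate}
\item[(i)] $\theta(y+z)\theta(y-z)=\sum_\s c_\s\vt_\s(y)\vt_\s(z)$, where
$c_\s\in W$ and $c_0$ is a unit.
\item[(ii)] $b_\s\in2W$ if $\s\ne0$, and $b_\s\in4W$ if $h(\s)\ge2$.
\item[(iii)] $h(\s)=1$ for at least one $\s\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
The left side of (i) is a section of $\sO(2\Phi)\boxtimes\sO(2\Phi)$, and so
equals $\sum c_{\s\tau}\vt_\s(y)\vt_\tau(z)$ with $c_{\s\tau}\in W$.
Evaluation at $(0,0)$ modulo $2$ shows that $c_{00}$ is a unit. The divisor of
this section is invariant under translation by $(m,m)$ for $m\in M$. So its
quotient by $\vt_0(y)\vt_0(z)$ is an eigenfunction for these translations,
and the eigenvalue is $1$ because $c_{00}\ne0$. Hence $c_{\s\tau}=0$ for
$\s\ne\tau$.

For (ii), note that $v(b_\s)=\nu'(F\ts)$, which is positive if $\s\ne0$. If
$h(\s)\ge2$, then $F\s$ is a singular point of $\Theta^{(2)}$, and it
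survives on $A'$ by (\ref{odd}).

For (iii), reduce (i) modulo $2$ and take $y$ to be a smooth point of
$\Theta$. The left side vanishes to order exactly $2$ at $z=0$. On the right,
$\vt_0(y)=0$ and $\vt_\s(z)$ vanishes to order $2h(\s)$.
\end{proof}

\begin{proposition}\label{survive}
If condition (iii) of Theorem \ref{main} holds, then every singular point of
$\Theta$ survives on $A$.
\end{proposition}
\begin{proof}
By transport of structure it is enough to prove this for $\Theta^{(2)}$ and
$A'$. So let $y\in A(W)$ lift a singular point of $\Theta$. We must show that
$\nu'(Fy)\ge2$, that is, that $\vt_0(y)\equiv0\pmod4$.

Trivialize the fibre of $\sO(\Phi)$ at $y$ and put
$$G(z)=\theta(y+z)\theta(y-z)/\vt_0(z),\qquad n_\s=c_\s\vt_\s(y)b_\s\in W.$$
By (\ref{char}) and Lemma \ref{add},
$G(m_\delta)=\sum_\s(-1)^{\s\cdot\delta}n_\s$. So for
$I\subset\{1,\dots,g\}$ we have
\begin{equation}\label{diff}
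\sum_{\delta\in\{0,1\}^I}(-1)^{|\delta|}G(m_\delta)=2^{|I|}\sum_\s\s_In_\s.
\end{equation}

We now compute $G(m_\delta)$ modulo $32$ from Taylor expansions. Since
$m_\delta=-m_\delta$, we have $G(m_\delta)=u(-2\delta)\phi(-2\delta)^2$, where
$u\in W[[t]]$ is a unit and $\phi\in W[[t]]$ is an equation of $\Phi$ in the
coordinates centred at $y$. The constant and linear coefficients of $\phi$
are even. Hence $\phi(-2\delta)\equiv2\alpha+4\beta(\delta)\pmod8$, where
$\alpha\in W$ and $\beta$ is a polynomial of degree at most $2$, and so
$$\phi(-2\delta)^2\equiv4\alpha^2+16(\alpha\beta+\beta^2)\pmod{32}.$$
On $\{0,1\}^g$ the function $\beta^2$ is congruent modulo $2$ to a polynomial
of degree at most $2$. Also $u(-2\delta)\equiv u_0+2u_1+4u_2\pmod8$ with
$\deg u_i\le i$. Therefore
$$G(m_\delta)\equiv4p_0+8p_1(\delta)+16p_2(\delta)\pmod{32}$$
for polynomials $p_i$ over $W$ with $\deg p_i\le i$.

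The alternating sum in (\ref{diff}) annihilates polynomials of degree less
than $|I|$. So for $|I|\le3$ the left side of (\ref{diff}) is divisible by
$2^{|I|+2}$, and $\sum\s_In_\s\equiv0\pmod4$. Write the cubic $c$ of
Theorem \ref{main}(iii) as a sum of monomials $\s_I$ with $1\le|I|\le3$, and
let $\tilde c$ be the same sum taken in $\mathbb Z$. Then
$$\sum_\s\big(1-\tilde c(\s)\big)n_\s\equiv0\pmod4.$$
If $h(\s)=1$, then both $1-\tilde c(\s)$ and $n_\s$ are even. If
$h(\s)\ge2$, then $n_\s\in4W$. The only other term is $n_0=c_0\vt_0(y)$,
which is therefore divisible by $4$.
\end{proof}

\section{Jacobians modulo $4$}\label{sec4}

It remains to show that the survival of singular points characterizes
Jacobians among the lifts of $J$. Let $\sI\subset\sO_\Theta$ be the ideal of
the singular locus of $\Theta$, with its reduced structure. Differentiating
an equation $\theta$ of $\Theta$ gives a map $T_J\to\sI(\Theta)$. Put
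$$N=\ker\big(H^1(J,T_J)\to H^1(\Theta,\sI(\Theta))\big).$$

The next lemma is a dual form of Green's theorem \cite{G}. Smith and Varley
\cite{SV} proved that theorem outside characteristic $2$ by means of Kempf's
work on symmetric products \cite{K2}, and we adapt their method. For $g\le4$
we use Welters' form of the heat equation \cite{W}.

\begin{lemma}\label{green}
If $C$ is not hyperelliptic, then $\dim N\le3g-3$.
\end{lemma}
\begin{proof}
Let $\partial_1,\dots,\partial_g$ be a basis of the invariant vector fields,
and let $\theta_a=g_{ab}\theta_b$ be local equations of $\Theta$. The
polarization is principal, so the classes $e_i=[\partial_i\log g_{ab}]$ form
a basis of $H^1(\sO_J)$ and the $\partial_i\theta$ form a basis of
$H^0(\sO_\Theta(\Theta))$. Let $\xi=\sum w_{ij}e_i\otimes\partial_j\in N$.
Its image under
$$H^1(T_J)\to H^1(\sO_\Theta(\Theta))\to H^2(\sO_J)
=\textstyle\bigwedge^2H^1(\sO_J)$$
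is $\sum w_{ij}e_i\wedge e_j$. So the matrix $w$ is symmetric, which proves
the lemma for $g=3$.

Suppose that $g=4$. Then $\Theta$ has a double point $x$, given by a $g^1_3$.
Let $\mathfrak m$ be the maximal ideal of $\sO_{J,0}$. Regard $w$ as a linear
form on $\mathfrak m^2/\mathfrak m^3$ and extend it to
$\mathfrak m/\mathfrak m^3$. This defines an invariant differential operator
$\Delta$ such that
$$\Delta(\phi\psi)=\phi\Delta\psi+\psi\Delta\phi
+\sum w_{ij}\,\partial_i\phi\,\partial_j\psi.$$
So the $\Delta\theta_a$ form a $0$-cochain of $\sO_\Theta(\Theta)$ whose
coboundary is the image of the cocycle $\sum w_{ij}(\partial_i\log
g_{ab})\partial_j$. Since $\xi\in N$, there is another such cochain that
vanishes at $x$. The two differ by a combination of the $\partial_i\theta$,
and so $\Delta\theta_a(x)=0$. That is, $w$ annihilates the quadratic term of
$\theta$ at $x$, and $\dim N\le9$.

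From now on $g\ge5$. Put $X=C^{(g-1)}$, let $u:X\to\Theta$ be the Abel map
and let $Z\subset X$ be the set of divisors $D$ with $h^0(D)\ge2$.

\smallskip\noindent\emph{Step 1: $\dim Z\le g-3$, and outside a subset of
dimension at most $g-4$ every $D\in Z$ has $h^0(D)=2$ and injective Petri
map.}

Consider an irreducible family of pairs, each consisting of a pencil of
degree $g-1$ and a member $D$ of that pencil. Let $R$ be the base divisor of
the pencil, and let its moving part lie in $|L|$. We can assume that
$d=\deg L$ and $n=h^0(2L)$ are constant. The moving part defines a map
$C\to\PP^1$, and the tangent space to the scheme of such maps is $H^0(2L)$.
So the moving part depends on at most $n-3$ parameters.

If $2L\sim K_C$, then $D$ lies in one of finitely many linear systems. By
Clifford's theorem these have dimension less than $(g-1)/2$, so at most
$g-4$. Otherwise Clifford's theorem and Riemann--Roch give $n\le d$, and the
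family has dimension at most
$$(d-3)+1+(g-1-d)=g-3.$$
If moreover $K_C-2L-R$ is effective, then for given $L$ the divisor $R$
depends on at most $h^0(K_C-2L)-1=n+g-2-2d\le g-2-d$ parameters, and the bound
drops to $g-4$. A divisor with $h^0(D)\ge3$ belongs to infinitely many
pencils, so these divisors also depend on at most $g-4$ parameters. Finally,
when $h^0(D)=2$ the base-point-free pencil trick identifies the kernel of the
Petri map with $H^0(K_C-2L-R)$.

\smallskip\noindent\emph{Step 2: $\dim N\le h^1(T_X)$.}

The map $du:T_X\to u^*T_J$ drops rank exactly on $Z$, which has codimension
at least $2$. By the Hilbert--Burch theorem its maximal minors generate the
ideal $\sI_Z$ of a Cohen--Macaulay scheme of pure codimension $2$ supported
on $Z$, and its cokernel is a twist of $\sI_Z$. The functions
$\partial_i\theta$ map this cokernel to $u^*\sO(\Theta)$, isomorphically
outside $Z$. So they generate $\sI_Z$, and there is an exact sequence
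$$0\to T_X\to u^*T_J\to\sI_Z\otimes u^*\sO(\Theta)\to0.$$

Let $D$ be a general point of a component of $Z$. By Step 1 the quadratic
term of $\theta$ at $u(D)$ is $x_1x_2-x_3x_4$, where the $x_i\in H^0(K_C)$
are independent. So the linear terms of the $\partial_i\theta$ span a space
of dimension $4$. The kernel of $u^*:H^0(K_C)\to T_D^*X$ is $H^0(K_C-D)$,
which has dimension $2$. Hence $\sI_Z$ contains two functions with
independent differentials at $D$. The scheme defined by $\sI_Z$ is therefore
generically reduced, and so reduced.

It follows that $\sI\cdot\sO_X\subset\sI_Z$, so that $u^*N$ lies in the image
of $H^1(T_X)$. The map $u^*$ is injective on $H^1(T_J)$, as one sees by
restricting to a translate of $C$ in $X$.

\smallskip\noindent\emph{Step 3: $h^1(T_X)\le3g-3$.}

The universal divisor in $C\times X$ is finite over $X$ and isomorphic to
$C\times C^{(g-2)}$. Its normal bundle is $T_C(\sD)$, where $\sD$ is the
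universal divisor of degree $g-2$, and the direct image of this normal bundle
is $T_X$. Let $\sF_n$, for $0\le n\le g-2$, be the vector bundle on $C^n$ with
fibre $H^1(T_C(P_1+\dots+P_n))$. Since $T_C(\sD)$ has negative degree on the
fibres over $C^{(g-2)}$, the Leray spectral sequence and pullback to $C^{g-2}$
embed $H^1(T_X)$ in $H^0(\sF_{g-2})$. As $\sF_0=H^1(T_C)$, it is enough to
show that the direct image of $\sF_n$ on $C^{n-1}$ is $\sF_{n-1}$.

On the fibre $C$ over $D'=P_1+\dots+P_{n-1}$ there is an exact sequence
$$0\to T_C^{\otimes2}(D')\to H^1(T_C(D'))\otimes\sO_C\to\sF_n|_C\to0.$$
By base change and Serre duality, what we need is the surjectivity of the
multiplication map
$$H^0(K_C)\otimes H^0(2K_C-D')\to H^0(3K_C-D').$$
Let $D_0$ be a general effective divisor of degree $g-2$. Since
$\dim Z\le g-3$, the system $|K_C-D_0|$ is a pencil without base points. We
have $\deg D'\le g-3$, so $H^1(K_C+D_0-D')=0$. By the pencil trick the image
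then contains $H^0(3K_C-D'-D_0)$. Also $H^1(2K_C-D'-D_0)=0$, so
$H^0(2K_C-D')$ restricts surjectively to $D_0$. Multiplying by a differential
with no zero on $D_0$ shows that the image restricts surjectively to $D_0$ as
well. So the map is surjective.
\end{proof}

\begin{proof}[Proof that (iii) implies (i)]
By Lemma \ref{hyp} we can assume that $C$ is not hyperelliptic.

The lifts of $C$ over $W_2$ form a torsor under $H^1(T_C)$, and the
unpolarized lifts of $J$ form a torsor under $H^1(T_J)$. Taking Jacobians is
an affine map between these torsors. Its linear part $j$ is the derivative of
the Torelli map, which is injective at a non-hyperelliptic curve in every
characteristic \cite{OSt}.

Suppose that $(A_1,\Phi_1)$ and $(A_2,\Phi_2)$ are lifts of $(J,\Theta)$ over
$W_2$ on which every singular point survives. Identify $A_1$ with $A_2$ over
each member $U_a$ of an affine cover of $J$. On overlaps these
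identifications differ by a cocycle $\xi_{ab}$ that represents
$[A_2]-[A_1]$. Over $U_a$ the equations of $\Phi_1$ and $\Phi_2$ differ by
$2f_a$, where $f_a$ defines a section of $\sO_\Theta(\Theta)$ and
$f_a-f_b=\xi_{ab}\theta$. Both equations vanish at every lift of a singular
point, so $f_a$ is a section of $\sI(\Theta)$. Hence $[A_2]-[A_1]\in N$.

On the Jacobian of a lift of $C$ every singular point survives, because near
such a point the theta divisor is a determinant of size at least $2$ whose
entries vanish at that point. So $\im j\subset N$, and then $\im j=N$ by
Lemma \ref{green}. By Proposition \ref{survive} the canonical lift differs
from a Jacobian by an element of $N$. So it is a Jacobian. The polarizations
agree, since a polarization has at most one lift to a given abelian scheme.
\end{proof}

Theorem \ref{main} is now proved. Before drawing consequences we compare
$W_2$ with characteristic zero.

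\begin{lemma}\label{zero}
Let $A$ be the canonical lift of $J$. If $A_{\overline K}$, with its
polarization, is the Jacobian of a smooth curve, then $C$ is
pre-$W_2$-canonical.
\end{lemma}
\begin{proof}
Again we can assume that $C$ is not hyperelliptic. The curve has a stable
model over the ring of integers $W'$ of a finite extension of $K$, and the
special fibre has Jacobian $(J,\Theta)$. Since $\Theta$ is irreducible, that
fibre is smooth. By Torelli's theorem $A\otimes W'$ is then the Jacobian of a
lift of $C$. The deformation space of $C$ is a closed formal subscheme of
that of $J$, since $j$ is injective. So it contains the $W$-point defined by
$A$.
\end{proof}

\begin{corollary}\label{few}
Suppose that $g\ge4$ and that $C$ has fewer than $2^{g-3}-1$ vanishing
thetanulls. Then the canonical lift of $J$ is not a Jacobian over $W_2$ or
over $\overline K$. This applies to the general curve of every genus $g\ge4$.
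\end{corollary}
\begin{proof}
Otherwise $1+h\bmod2$ is cubic, by Lemma \ref{zero} and Theorem \ref{main}.
It is non-zero at the origin, and a non-zero cubic function on $\F_2^g$ takes
the value $1$ at least $2^{g-3}$ times. So $h$ is even and positive at no
fewer than $2^{g-3}-1$ points. The general curve is ordinary, and it has no
vanishing thetanull by the Gieseker--Petri theorem, which holds in every
characteristic \cite{JP}.
\end{proof}

\begin{corollary}\label{small}
\textup{(i)} If $g=4$, then $C$ is pre-$W_2$-canonical if and only if it has
a vanishing thetanull.

\textup{(ii)} If $g=5$, then $C$ is pre-$W_2$-canonical if and only if some
odd number of distinct vanishing thetanulls have sum zero in $E$.
\end{corollary}
\begin{proof}
Condition (iii) of Theorem \ref{main} says that, for some set $\Sigma$ of
vanishing thetanulls, the indicator function of $\Sigma\cup\{0\}$ is cubic. A
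function on $\F_2^g$ is cubic if and only if it is orthogonal to every
polynomial of degree at most $g-4$.
\end{proof}

\begin{corollary}\label{zeta}
Suppose that $C$ is defined over a finite field. Let
$\alpha_1,\dots,\alpha_g\in\overline\F_2$ be the non-zero roots, with
multiplicity, of its Weil polynomial modulo $2$. Assume that
$\prod_{i\in I}\alpha_i\ne1$ whenever $1\le|I|\le3$. Then the canonical lift
of $J$ is not a Jacobian over $W_2$ or over $\overline K$.
\end{corollary}
\begin{proof}
Otherwise $h\bmod2$ is a cubic function that vanishes at the origin. It is
invariant under Frobenius, and it is non-zero by Lemma \ref{add}(iii). So its
term of highest degree is a non-zero invariant vector in $\bigwedge^iE^*$ for
some $i\in\{1,2,3\}$. But the eigenvalues of Frobenius on $E$ are the
$\alpha_i$, so there is no such vector.
\end{proof}

\begin{remark}
The hypothesis of Corollary \ref{zeta} depends only on the isogeny class of
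$J$. It holds, for instance, when $g\ge4$ and the $\alpha_i$ are the
conjugates of a generator of $\F_{2^g}^*$, because a sum of at most three of
the numbers $1,2,\dots,2^{g-1}$ is then less than $2^g-1$.
\end{remark}

\begin{thebibliography}{MAV}

\bibitem[C]{C}
J.~Chen, \emph{On the Coleman--Oort conjecture}, arXiv:2612.29287.

\bibitem[DO]{DO}
B.~Dwork and A.~Ogus, \emph{Canonical liftings of Jacobians},
Compositio Math. \textbf{58} (1986), 111--131.

\bibitem[FS]{FS}
M.~J.~Fryers and N.~I.~Shepherd-Barron, \emph{Tropes, Torelli and theta
characteristics}, arXiv:1803.03138.

\bibitem[G]{G}
M.~Green, \emph{Quadrics of rank four in the ideal of a canonical curve},
Invent. Math. \textbf{75} (1984), 85--104.

\bibitem[JP]{JP}
D.~Jensen and S.~Payne, \emph{Tropical independence I: shapes of divisors and
a proof of the Gieseker--Petri theorem}, Algebra Number Theory \textbf{8}
(2014), 2043--2066.

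\bibitem[J]{J}
D.~Johnson, \emph{Quadratic forms and the Birman--Craggs homomorphisms},
Trans. Amer. Math. Soc. \textbf{261} (1980), 235--254.

\bibitem[Ka]{Ka}
N.~Katz, \emph{Serre--Tate local moduli}, in Surfaces alg\'ebriques,
Lecture Notes in Math. \textbf{868}, Springer, 1981, 138--202.

\bibitem[K1]{K1}
G.~Kempf, \emph{On the geometry of a theorem of Riemann},
Ann. of Math. \textbf{98} (1973), 178--185.

\bibitem[K2]{K2}
G.~Kempf, \emph{Deformations of symmetric products}, in Riemann surfaces and
related topics, Ann. of Math. Studies \textbf{97}, Princeton, 1981, 319--341.

\bibitem[LP]{LP}
Y.~Laszlo and C.~Pauly, \emph{The action of the Frobenius map on rank $2$
vector bundles in characteristic $2$}, J. Algebraic Geom. \textbf{11} (2002),
219--243.

\bibitem[Mo]{Mo}
B.~Moonen, \emph{Special subvarieties arising from families of cyclic covers
of the projective line}, Doc. Math. \textbf{15} (2010), 793--819.

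\bibitem[MEq]{MEq}
D.~Mumford, \emph{On the equations defining abelian varieties, I},
Invent. Math. \textbf{1} (1966), 287--354.

\bibitem[MAV]{MAV}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[MPr]{MPr}
D.~Mumford, \emph{Prym varieties I}, in Contributions to analysis,
Academic Press, 1974, 325--350.

\bibitem[OSe]{OSe}
F.~Oort and T.~Sekiguchi, \emph{The canonical lifting of an ordinary Jacobian
variety need not be a Jacobian variety}, J. Math. Soc. Japan \textbf{38}
(1986), 427--437.

\bibitem[OSt]{OSt}
F.~Oort and J.~Steenbrink, \emph{The local Torelli problem for algebraic
curves}, in Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers 1979,
Sijthoff and Noordhoff, 1980, 157--204.

\bibitem[SV]{SV}
R.~Smith and R.~Varley, \emph{Deformations of theta divisors and the rank $4$
quadrics problem}, Compositio Math. \textbf{76} (1990), 367--398.

\bibitem[W]{W}
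G.~Welters, \emph{Polarized abelian varieties and the heat equations},
Compositio Math. \textbf{49} (1983), 173--194.

\end{thebibliography}
\end{document}
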